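\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\ed}{\mathsf e}
\newcommand{\RE}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\osc}{\operatorname{osc}}

\title{Large deviations for networks grown by\\ structure-dependent attachment schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Growing networks are considered in which a new vertex selects its neighbors by weights that may depend on time and on the whole of the present graph. Under a stability condition, which says that cutting bridges changes the weights little, a sample path large deviation principle is proved jointly for all additive Lipschitz statistics. These include the degree, neighborhood and spectral distributions and the clustering coefficient. The schemes covered include nonlinear preferential attachment, the random friend tree, random walk and PageRank attachment, and triadic closure. No Markov property of the degree counts is needed.

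The rate function is a limit of relative entropy costs of urn schemes whose colors are finite graphs. For a class of local rules on trees, it is evaluated in closed form on all paths without condensation. For every stable time-homogeneous rule, the rate function at a fixed time is shown to be convex. Without stability, the principle can fail even for a rule of range two.
\end{abstract}

\section{Introduction and results}

In a preferential attachment scheme, a network grows by one vertex at a time, and the newcomer links to an old vertex with a probability determined by that vertex's degree \cite{BA}. A newcomer to a real network seldom knows these degrees. It is more likely to meet someone, be introduced to that person's friends, and link to some of them. Rules of this kind have been proposed as the mechanism behind preferential attachment and as an explanation of clustering \cite{Vaz,SK,HK}. Their selection probabilities depend on the structure of the graph, and not only on its degrees.

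The following schemes will serve as illustrations throughout.

\begin{example}\label{ex}
Start from a single edge, and write $d_v$ for the present degree of $v$.
\begin{enumerate}
\item[(1)] \emph{Degree selection.} The new vertex links to $v$ with probability proportional to $f(d_v)$. Here $f>0$ grows at most polynomially and $f(k+1)/f(k)\to1$. Sublinear, linear and superlinear powers are all allowed.
\item[(2)] \emph{Random walk attachment} \cite{SK}. A simple random walk starts at a uniform vertex and makes $L$ steps, and the new vertex links to its endpoint. The length $L$ is independent of the rest, and is bounded or geometric. The case $L\equiv1$ is the \emph{random friend tree}, and $L\in\{0,1\}$ is undirected redirection \cite{KR}. A geometric $L$ gives selection by undirected PageRank.
\item[(3)] \emph{Selection by the degrees of neighbors.} The new vertex links to $v$ with probability proportional to $\sum_{u\sim v}d_u^\gamma$, where $\gamma\ge0$.
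\item[(4)] \emph{Triadic closure.} The new vertex links to a vertex $v$ chosen as in (1). With probability $p<1$, it also links to a uniform neighbor of $v$. This is a variant of the model in \cite{HK}.
\end{enumerate}
Even the typical behavior of such schemes can be delicate. In the random friend tree, almost all vertices are leaves \cite{CJ} and there are hubs of linear degree \cite{AB}. The number of nonleaves eventually lies between $n^{0.43}$ and $n^{0.64}$ \cite{BDW}.
\end{example}

Large deviation theory for growing networks has been confined to degree selection. Bryc, Minda and Sethuraman \cite{BMS} treated the number of leaves, and Dereich and M\"orters \cite{DM} the degree of a single vertex. The closest work to ours is by Choi and Sethuraman \cite{CS}. They proved a sample path large deviation principle (LDP) for the whole degree distribution under linear, time-dependent selection, and raised the problem of other growth mechanisms. A version with fitnesses is considered in \cite{DMN}. For static models, LDPs for the full local structure are known; see \cite{DMS} for conditioned branching trees and \cite{BC,RY} for sparse random graphs.

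The analysis in \cite{CS} rests on the fact that the truncated degree counts form a finite-dimensional Markov chain. In schemes (2)--(4) this fails. In the random friend tree, for instance, the evolution of the counts of balls of a given radius involves the balls of larger radius. Under PageRank selection, the weight of a vertex depends on the entire graph. To our knowledge, no LDP was known for any of these schemes.

Our purpose is to show that an LDP is a general property of network growth, which does not depend on a closed system of equations. The main result (Theorem \ref{main}) is a sample path LDP for every attachment rule that is stable under the cutting of bridges. It holds simultaneously for all statistics that are additive over components and have bounded increments. We then evaluate the rate function for local rules on trees (Theorem \ref{closed}), and prove convexity at a fixed time for all homogeneous rules (Theorem \ref{convex}). As an application, the probability that a random friend tree has a positive fraction of nonleaves has an exact and nontrivial exponential rate (Corollary \ref{friend}).

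\medskip
\emph{Connection with urns.} In \cite{CS}, each vertex is an urn, and its state is its degree. Here each urn holds a connected piece of the network, and its state is the whole history of that piece. Two facts make this description exact on the exponential scale. First, the network conditioned on a rare event can be regarded as one such urn, and the evolution of its law is a deterministic evolution of an urn scheme whose entropy cost is asymptotically no larger. Second, every deterministic evolution with finitely many states can be imitated inside a much larger network, by hanging many pieces from a small scaffold.

The comparison of a large system with many copies of a small one follows the idea of the subadditive method \cite{Lan,BZ}. We also use the continuous-time embedding of \cite{AK}, the control and relative entropy method of \cite{DE} as applied in \cite{CS}, and the device, familiar from \cite{AL}, of breaking a tree into finite pieces by percolation.

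\subsection{Model}

Fix an integer $m\ge1$. A \emph{network} is a finite simple graph whose vertices are totally ordered, from oldest to youngest, and in which each vertex has at most $m$ older neighbors. Networks are identified up to order-preserving isomorphism, and subgraphs inherit the order. We write $|G|$ for the number of vertices and $\ed$ for the single edge. For a nonempty set $A$ of at most $m$ vertices, $G+A$ is obtained by adding a youngest vertex with neighborhood $A$.

A \emph{rule} assigns a weight $w_t(G,A)\ge0$ to each time $t\in[0,1]$, each connected network $G$ with $|G|\ge2$, and each such set $A$. We extend it to all networks as follows. If $A$ lies in a component with at least two vertices, its weight is computed in that component. Otherwise its weight is zero. The total weight is $S_t(G)=\sum_Aw_t(G,A)$.

The $n$th process starts from $G^n_0=\ed$, and for $0\le j<n$,
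\[
P\bigl(G^n_{j+1}=G^n_j+A\mid G^n_j\bigr)=\frac{w_{j/n}(G^n_j,A)}{S_{j/n}(G^n_j)}.
\]
Because of the order, $G^n_n$ determines all earlier states.

We make three assumptions. In them, $K\ge1$ is a constant, $t$ is arbitrary, and $G$ is any connected network with $|G|\ge2$.

\begin{enumerate}
\item[(ND)] $|G|/K\le S_t(G)\le|G|^K$, and $w_t(\ed,\{v\})\ge1/K$ for both vertices of $\ed$.
\item[(TI)] There is a bounded function $\theta$ from $[0,1]$ to a Euclidean space, with finitely many discontinuities, such that $w_s\le e^{|\theta(s)-\theta(t)|}w_t$ for all $s,t$.
\item[(ST)] For each $\delta>0$ there is $K_\delta<\infty$ such that, whenever $M$ is a set of vertex-disjoint bridges of $G$,
\begin{gather}
\sum_A|w_t(G,A)-w_t(G-M,A)|\le\delta S_t(G-M)+K_\delta|M|,\label{st1}\\
w_t(G,A)\ge w_t(G-M,A)/K\quad\text{for all }A.\label{st2}
\end{gather}
\end{enumerate}
By summing over components, (ST) holds for disconnected networks too. The rule is not assumed to have finite range, to be monotone, or to have any limiting form near vertices of large degree.

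An \emph{observable} is a real function $F$ on networks which is additive over components and satisfies, for some constant $C_F$,
\[
|F(G+A)-F(G)|\le C_F,\qquad |F(G)-F(G-\{g\})|\le C_F
\]
for all connected $G$, all $A$ and all bridges $g$. Examples are:
\begin{itemize}
\item the number of vertices of degree $k$, or of those whose ball of radius $R$ is a given rooted graph;
\item the number of triangles, and the sum of the local clustering coefficients;
\item the independence number and the matching number;
\item $\sum_i\chi(\lambda_i)$, where $\lambda_i$ are the adjacency eigenvalues and $\chi$ is smooth with compact support (by interlacing).
\end{itemize}
After rescaling, we may and do assume that $C_F=1$ and $|F(\ed)|\le1$. Then also $|F|\le1$ on a single vertex.

Fix any sequence of observables $F_1,F_2,\dots$. Let $X^n=(X^n_l)_{l\ge1}$, where $X^n_l$ is the linear interpolation of
\[
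X^n_l(j/n)=F_l(G^n_j)/n,\qquad 0\le j\le n.
\]
We give $\prod_{l\ge1}C([0,1];\R)$ the product topology. The path $X^n$ lies in the compact set $\cK$ of those $x$ for which every $x_l$ is $1$-Lipschitz and $|x_l(0)|\le1$. On $\cK$, the topology is induced by the norm $\|x\|=\sum_l2^{-l}\sup_t|x_l(t)|$.

\subsection{Results}

Recall that a sequence $X^n$ satisfies the LDP with speed $n$ and good rate function $I$ if $I$ has compact level sets and, for every Borel set $E$,
\[
-\inf_{E^\circ}I\le\liminf_n\frac1n\log P(X^n\in E)\le\limsup_n\frac1n\log P(X^n\in E)\le-\inf_{\overline E}I.
\]
We write $\RE(\cdot\Vert\cdot)$ for relative entropy, with $0\log0=0\log(0/0)=0$.

Let $\cN$ be the set of networks that can be grown from $\ed$ by steps of positive weight. By (TI), it does not depend on the times at which the steps are made. For $H\in\cN\setminus\{\ed\}$, let $H^-$ be $H$ without its youngest vertex, and let $w_t[H]$ be the weight of the step from $H^-$ to $H$.

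A \emph{flow} with initial mass $\eps\in(0,1]$ consists of masses $\varphi_t(G)\ge0$ on $\cN$ and a measurable family of probability vectors $a_t$ on $\cN\setminus\{\ed\}$, called the flux. All are supported on one finite set, and they satisfy the balance equation
\begin{equation}\label{balance}
\varphi_t(G)=\eps1(G=\ed)+\int_0^t\Bigl(a_s(G)-\sum_{H:\,H^-=G}a_s(H)\Bigr)ds,
\end{equation}
where $a_s(\ed)=0$. One should think of $n\varphi_t(G)$ separate clusters in state $G$ at step $nt$. The total weight, the cost and the path of the flow are
\begin{gather*}
\sigma_t=\sum_G\varphi_t(G)S_t(G),\qquad
J(\varphi)=\int_0^1\sum_Ha_t(H)\log\frac{a_t(H)}{\varphi_t(H^-)w_t[H]/\sigma_t}\,dt,\\
x^\varphi_l(t)=\sum_G\varphi_t(G)F_l(G).
\end{gather*}
The integrand of $J$ is the relative entropy of the flux with respect to the natural selection probabilities. Note that $x^\varphi\in\cK$, and that $\sigma_t\ge(2\eps+t)/K$ by (ND). For $x\in\cK$, define
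\[
I_\eps(x)=\inf\bigl\{J(\varphi):\ \varphi\text{ has initial mass at most }\eps,\ \|x^\varphi-x\|\le\eps\bigr\},
\qquad I(x)=\lim_{\eps\downarrow0}I_\eps(x),
\]
and put $I=\infty$ off $\cK$.

\begin{theorem}[Sample path LDP]\label{main}
Assume \textup{(ND)}, \textup{(TI)} and \textup{(ST)}. For every sequence of observables, $X^n$ satisfies the LDP with speed $n$ and good rate function $I$.
\end{theorem}

\begin{remark}
(A) Suitable choices of observables give sample path LDPs for the degree distribution, the neighborhood distribution, the clustering coefficient and the spectral distribution, and for all of them jointly. Paths with condensation, on which a positive fraction of the edges go to vertices of diverging degree, are included. They are approximated by flows with larger and larger clusters.

(B) The rule $w_t(G,\{v\})=d_v-1+\beta(t)$ is the scheme of \cite{CS} with $p\equiv0$, started from two empty urns. By uniqueness of rate functions, $I$ for its degree counts is the function $I^\infty$ found there. The immigration parameter $p(t)$ and the large initial configurations of \cite{CS} are not treated here. Nor are rules in which a newcomer makes two or more independent choices, since these violate (ST).

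(C) The distance from $X^n$ to the zero set of $I$ tends to zero almost surely, by the Borel--Cantelli lemma. We do not claim that the zero is unique for every stable rule.
\end{remark}

We next evaluate $I$ for local rules on trees. Let $m=1$, write $w_t(G,v)$ for $w_t(G,\{v\})$, and let $B_R(G,v)$ be the ordered rooted ball of radius $R$ about $v$. We assume the following.

\begin{enumerate}
\item[(LOC)] For some $r$, the weight $w_t(G,v)$ depends only on $t$ and $B_r(G,v)$. Also $w_t(G,v)\le Kd_v$, and $w_t(G',v)\ge w_t(G,v)/K$ for every subtree $G'$ of $G$ that contains $v$ and all its neighbors.
\end{enumerate}

For $R\ge1$ and a finite ordered rooted tree $B$, let $F_{R,B}(G)$ count the vertices $v$ with $B_R(G,v)=B$. Let $F^*_{R,B}(G)$ count the vertices $u$ whose older neighbor had $R$-ball $B$ just before $u$ arrived. These are observables. Indeed, if deleting an edge changes the contribution of $u$ to $F^*_{R,B}$, then $u$ is reached from an end of that edge in at most $R$ steps, each to one of the $|B|+1$ oldest neighbors. The argument for $F_{R,B}$ is similar. We use this countable family, and write the coordinates of a path $x$, without rescaling, as $\mu_t(R,B)$ and $\Pi_t(R,B)$ respectively.

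Call $x$ \emph{attainable} if it is the limit, along some sequence $n\to\infty$, of the paths of deterministic growing trees. Call it \emph{uncondensed} if in addition its degree distribution at time $1$ has mean $2$, so that no degree is lost in the limit.

We check in Section \ref{secclosed} that the coordinates of an uncondensed path define measures on the space of locally finite ordered rooted trees $(G,o)$. The measure $\mu_t$ has mass $t$ and describes the tree seen from a uniform vertex. The probability $\pi_t=d\Pi_t/dt$ describes the tree seen from the vertex selected at time $t$. The natural selection law is
\[
\rho_t(dG,do)=\frac{w_t(G,o)\,\mu_t(dG,do)}{\langle w_t,\mu_t\rangle},\qquad \langle w_t,\mu_t\rangle=\int w_t\,d\mu_t .
\]

\begin{theorem}[Closed form]\label{closed}
Let $m=1$, and assume \textup{(ND)}, \textup{(TI)}, \textup{(ST)} and \textup{(LOC)}. If $x$ is not attainable, then $I(x)=\infty$. If $x$ is uncondensed, then
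\begin{equation}\label{formula}
I(x)=\int_0^1\RE(\pi_t\Vert\rho_t)\,dt.
\end{equation}
If moreover $w_t(G,v)/d_v\to0$ uniformly as $d_v\to\infty$, then $I(x)=\infty$ for all other $x$.
\end{theorem}

Formula \eqref{formula} has the shape of the rate function in \cite{CS}, with the degree of the selected vertex replaced by the entire tree around it. For sublinear rules it determines $I$ completely. For rules of linear growth we have no closed form on condensed paths, where $I$ is given by Theorem \ref{main}.

When the rule does not depend on $t$, we write $G_n$ for $G^n_n$.

\begin{theorem}[Convexity]\label{convex}
Assume \textup{(ND)} and \textup{(ST)}, and that the rule does not depend on $t$. Then $X^n(1)$ satisfies the LDP with the convex good rate function $\bar I(y)=\inf\{I(x):x(1)=y\}$. For every finite vector $\mathbf F$ of observables, the limit
\[
\Lambda(\lambda)=\lim_{n\to\infty}\frac1n\log Ee^{\lambda\cdot\mathbf F(G_n)}
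\]
exists for all $\lambda$, and the rate function of $\mathbf F(G_n)/n$ is $\sup_\lambda\{\lambda\cdot y-\Lambda(\lambda)\}$.
\end{theorem}

The assumptions are easy to check in practice.

\begin{prop}\label{check}
All schemes in Example \ref{ex} satisfy \textup{(ND)}, \textup{(TI)} and \textup{(ST)}. So does degree selection with $f(k)=k-1+\beta(t)$, if $\beta$ has finitely many discontinuities and is bounded away from $0$ and $\infty$. Condition \textup{(LOC)} holds for degree selection with $f(k)=O(k)$ and for random walk attachment with $L\le1$.
\end{prop}

\begin{corollary}[Random friend tree]\label{friend}
Let $Y_n$ be the number of nonleaves in the random friend tree after $n$ steps. There is a convex function $\bar I$, with $0<\bar I(y)<\infty$ for $0<y<1$, such that
\[
P(Y_n\ge yn)=e^{-n\bar I(y)+o(n)},\qquad 0<y<1.
\]
\end{corollary}

Stability cannot simply be dropped, even for local rules.

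\begin{example}
Let $g$ take the values $1$ and $2$ alternately on the intervals $[i!,(i+1)!)$. Give every vertex of a tree $G$ weight $1$, except that the center of a star with $|G|\ge3$ has weight $g(|G|)(|G|-1)$. This rule has range two and satisfies (ND) and (TI). A star remains a star with probability $g/(g+1)$, and once the tree is not a star, attachment is uniform.

Consider the event that there are at most $\eta n$ nonleaves, and take $n=(i+1)!$. When $g=2$ on the last interval, its probability is at least $(2/3)^{n+o(n)}$. When $g=1$ there, its probability is at most
\[
2^{-3n/4+o(n)}+2^n(2\eta)^{(1/4-\eta)n}.
\]
Indeed, either the tree is still a star at step $3n/4$, or all but $\eta n$ of the later steps select nonleaves, each with probability at most $2\eta$. Since $2^{-3/4}<2/3$, letting $\eta\downarrow0$ shows that the fraction of nonleaves satisfies no LDP with speed $n$.
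\end{example}

Theorems \ref{main}, \ref{closed} and \ref{convex} are proved in Sections \ref{secmain}, \ref{secclosed} and \ref{secconvex}. Section \ref{secex} contains the proofs of Proposition \ref{check} and Corollary \ref{friend}.

\section{Proof of Theorem \ref{main}}\label{secmain}

Throughout, $C$ denotes a constant that depends only on the rule and may change from line to line. We use the chain rule for relative entropy and the variational formula
\begin{equation}\label{DV}
\RE(Q\Vert P)=\sup_{g\text{ bounded}}\bigl\{E_Qg-\log E_Pe^g\bigr\};
\end{equation}
see \cite{DE}. We also use its standard consequence
\begin{equation}\label{entineq}
\log P(E)\ge-\bigl(\RE(Q\Vert P)+\log2\bigr)/Q(E).
\end{equation}

Let $\osc(s,\tau)$ be the diameter of $\theta((s-\tau,s+\tau)\cap[0,1])$, and let $\omega(\tau)=\int_0^1\osc(s,\tau)\,ds$. By (TI) and bounded convergence, $\omega(\tau)\to0$ as $\tau\downarrow0$. If all weights change by factors in $[e^{-z},e^z]$, then the selection probabilities change by factors in $[e^{-2z},e^{2z}]$.

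It will be convenient to run flows on other clocks. Suppose that $\psi_u$ and $b_u\ge0$, $0\le u\le U$, are supported on a finite set and satisfy the balance equation \eqref{balance}. Suppose that $\alpha_u=\sum_Hb_u(H)$ is positive for almost every $u$, with $\int_0^U\alpha_u\,du=1$. Let $u(t)$ be the inverse of $t(u)=\int_0^u\alpha$. By a change of variables, $\varphi_t=\psi_{u(t)}$ is a flow, with flux $b_{u(t)}/\alpha_{u(t)}$.

Let $\Phi(y,z)=y\log(y/z)-y+z\ge0$. For any weights $w$ with totals $S$, and with $\sigma=\sum_G\psi(G)S(G)$, direct calculation gives
\begin{equation}\label{clock}
\sum_H\Phi\bigl(b(H),\psi(H^-)w[H]\bigr)
=\alpha\sum_H\frac{b(H)}\alpha\log\frac{b(H)/\alpha}{\psi(H^-)w[H]/\sigma}+\Phi(\alpha,\sigma).
\end{equation}
Hence the cost of $\varphi$, computed with the weights $w$, is at most the integral in $u$ of the left side. Equality holds if $\alpha=\sigma$.

\subsection{Upper bound}

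\begin{prop}\label{upper}
For $x\in\cK$ and $0<\eps<1/2$,
\[
\limsup_n\frac1n\log P(\|X^n-x\|\le\eps)\le-I_{2\eps}(x).
\]
\end{prop}

\begin{proof}
Let $E$ be the set of final networks $G^n_n$ for which $\|X^n-x\|\le\eps$, and suppose $P(E)>0$. Fix an integer $k\ge2/\eps$, let $n\ge2k$, and put $n_i=\lfloor in/k\rfloor$. We construct a flow from the process conditioned on $E$.

\emph{Step 1: Synchronization.} Let $\tilde P$ be the law of the process which uses the weights $w^i=w_{i/k}$ at the steps $n_{i-1}\le j<n_i$, for $1\le i\le k$. Then
\begin{equation}\label{freeze}
P(E)\le e^{2n\omega(2/k)}\tilde P(E).
\end{equation}

Given $s=(s_1,\dots,s_k)$, consider consecutive time intervals of lengths $s_1,\dots,s_k$. Let $Y_u$ be the continuous-time chain which starts at $\ed$ and, in the $i$th interval, jumps from $G$ to $G+A$ at rate $w^i(G,A)$. Say that $Y$ \emph{succeeds} if, for each $i$, it has made exactly $n_i$ jumps at the end of the $i$th interval, and its final state is in $E$. Let $h(s)$ be the probability of success. Only finitely many states and at most $n+1$ jumps are involved, so explosion plays no role.

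Fix a sequence $\gamma$ of states for the steps $n_{i-1},\dots,n_i$, with last state $G$. Let $q_\gamma(u)$ be the probability that the chain with rates $w^i$, started at the first state, makes exactly these jumps in time $u$. Then $S^i(G)q_\gamma(u)$ is the product of the discrete transition probabilities along $\gamma$ and the density at $u$ of a sum of at most $n+1$ independent exponential variables. By (ND), each has mean at most $K$. So the density gives mass at least $1/2$ to $[0,U]$, where $U=2K(n+1)$. Also $S^i(G)\le(n+2)^K$.

Multiplying over $i$ and summing over $E$, we get
\[
\int_{[0,U]^k}h(s)\,ds\ge\tilde P(E)\bigl(2(n+2)^K\bigr)^{-k}.
\]
We may therefore fix $s$, with all $s_i>0$, such that
\begin{equation}\label{hstar}
h_*:=h(s)\ge\tilde P(E)\bigl(2U(n+2)^K\bigr)^{-k}.
\end{equation}

\emph{Step 2: The conditioned chain.} Let $Q$ be the law of $Y$ conditioned on success. Let $p_u(G)$ be the probability that $Y_u=G$ and the requirements before time $u$ have been met. Let $h_u(G)$ be the probability of meeting the remaining requirements from $Y_u=G$. The state records the whole history, so the event $E$ depends only on the final state, and
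\[
\psi_u(G):=\frac1nQ(Y_u=G)=\frac{p_u(G)h_u(G)}{nh_*}.
\]
Inside the $i$th interval, the forward and backward equations read
\[
\partial_up_u(G)=w^i[G]p_u(G^-)-S^i(G)p_u(G),\qquad
\partial_uh_u(G)=S^i(G)h_u(G)-\sum_{H^-=G}w^i[H]h_u(H),
\]
where the inflow term is absent for $G=\ed$. Thus $\psi$ satisfies the balance equation, with initial mass $1/n$ and flux
\[
b_u(H)=\frac{p_u(H^-)w^i[H]h_u(H)}{nh_*}.
\]
The total flux $\alpha_u$ is positive inside each interval, and its integral up to the end of the $i$th interval is $n_i/n$.

Let $\Psi(u)=\sum_G\psi_u(G)\log h_u(G)$. Inside an interval, each $h_u(G)$ is either positive throughout or identically zero. Since $z\log z$ is continuous on $[0,1]$, the function $\Psi$ is continuous, also at the ends of the intervals. It starts at $n^{-1}\log h_*$ and ends at $0$. By the balance equation and the backward equation,
\[
\Psi'(u)=\sum_Hb_u(H)\log\frac{h_u(H)}{h_u(H^-)}+\sum_G\psi_u(G)S^i(G)-\alpha_u
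=\sum_H\Phi\bigl(b_u(H),\psi_u(H^-)w^i[H]\bigr).
\]

Let $\varphi_t=\psi_{u(t)}$. The $i$th interval corresponds to $t\in[n_{i-1}/n,n_i/n]$. Applying \eqref{clock}, and then replacing $w^i$ by $w_t$, we obtain
\begin{equation}\label{Jupper}
J(\varphi)\le-\frac1n\log h_*+2\omega(2/k).
\end{equation}

\emph{Step 3: The path of the flow.} Let $t\in[n_{i-1}/n,n_i/n]$. Under $Q$, the state $Y_{u(t)}$ is the state of the discrete process at some step between $n_{i-1}$ and $n_i$. Hence $|x^\varphi_l(t)-E_QX^n_l(t)|\le2/k$ for all $l$. Balls are convex, so $\|E_QX^n-x\|\le\eps$. It follows that $\|x^\varphi-x\|\le2\eps$, and so $J(\varphi)\ge I_{2\eps}(x)$.

Combining \eqref{freeze}, \eqref{hstar} and \eqref{Jupper},
\[
\frac1n\log P(E)\le-I_{2\eps}(x)+4\omega(2/k)+\frac kn\log\bigl(2U(n+2)^K\bigr).
\]
Let $n\to\infty$, and then $k\to\infty$.
\end{proof}

\subsection{Lower bound}

We first record a consequence of stability.

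\begin{lemma}\label{bounded}
For each $D$ there is a constant $C(D)$ such that every tree $T$ with $|T|\ge2$ and degrees at most $D$ satisfies $S_t(T)\le C(D)|T|$ and $w_t(T,\{v\})\ge1/C(D)$ for all $v$ and $t$.
\end{lemma}

\begin{proof}
The edges of $T$ are bridges, and can be partitioned into $D$ matchings. Delete the matchings one after another, and apply \eqref{st1} with $\delta=1$ each time. The last graph has total weight zero, which gives the first bound. For the second, do the same but keep one edge at $v$. Then \eqref{st2} and (ND) give $w_t(T,\{v\})\ge K^{-D-1}$.
\end{proof}

\begin{prop}\label{lower}
For $x\in\cK$ and every neighborhood $O$ of $x$,
\[
\liminf_n\frac1n\log P(X^n\in O)\ge-I(x).
\]
\end{prop}

We prove this in five steps. Fix a flow $\varphi$ with $J(\varphi)<\infty$ and initial mass $\eps\le1/8$. Let $\cG\subset\cN$ be a finite set which supports it, contains $\ed$, and is closed under $H\mapsto H^-$. Take $\eta>0$ so small that
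\[
\eta\sum_{G\in\cG}\bigl(|G|+\sup_tS_t(G)\bigr)\le\eps/4.
\]
Put $b=\lceil\eta n\rceil$ and $k=\lceil\eps n\rceil+|\cG|b$. For large $n$, we have $k\le2\eps n$.

\subsubsection{Step 1: The scaffold}

Require the first $3k$ steps to be as follows.
\begin{enumerate}
\item[(i)] Each of the first $k$ vertices links to a single vertex of degree at most two. Call the resulting tree $T$.
\item[(ii)] The next $k$ vertices link, one each and in any order, to the $k$ oldest vertices of $T$. Call these $k$ edges $M$.
\item[(iii)] The next $k$ vertices link, one each and in any order, to the vertices added in (ii).
\end{enumerate}
All degrees stay at most four, so Lemma \ref{bounded} applies. At least half the vertices of a tree have degree at most two, and hence (i) has probability at least $C^{-k}$. Each of (ii) and (iii) has conditional probability at least $k!/(Ck)^k$. So the three stages together have probability at least $e^{-C\eps n}$.

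Now $M$ is a set of disjoint bridges. Its deletion leaves $T$ and $k$ copies of $\ed$, which we call \emph{clusters}. Every step prescribed below takes place inside a cluster, so that $M$ remains a set of disjoint bridges.

Next we set aside a reserve of clusters of every type. For each $G\in\cG$, designate $b$ clusters and grow them into copies of $G$. This is done in $|G|-2$ rounds, in each of which the $b$ clusters make their next step in any order. By (ST), each of these steps has weight at least a constant depending on $\cG$, and the total weight is at most $n$ times such a constant. A round therefore has probability at least $b!/(C_\cG n)^b$. All the rounds together have probability at least $e^{-n\kappa(\eta)}$, where $\kappa(\eta)\to0$ as $\eta\downarrow0$ for fixed $\cG$.

The construction ends at a deterministic step $j_0$ with $3\eps n\le j_0\le7\eps n$. We condition on any one of its outcomes. The estimates below are uniform in this outcome.

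\subsubsection{Step 2: The control}

Let $\Gamma_i$ be the network at step $j_0+i$, and let $N_i(G)$ be the number of its clusters in state $G$. Then $N_0(G)=n(\varphi_0(G)+\eta)+O(1)$. Call step $i$ \emph{good} if
\[
|N_i(G)-n(\varphi_{i/n}(G)+\eta)|\le\eta n/2\qquad\text{for all }G\in\cG.
\]

Define a law $Q$ for the remaining $n-j_0$ steps. As long as all steps have been good, draw $H$ independently from
\[
\bar a_i=n\int_{i/n}^{(i+1)/n}a_s\,ds,
\]
and let a uniformly chosen cluster in state $H^-$ grow to $H$. After the first step that is not good, follow the original rule.

Up to that time, the counts are sums of independent bounded increments. By \eqref{balance}, the unstopped sums have means $n(\varphi_{i/n}(G)+\eta)+O(1)$. By Kolmogorov's maximal inequality, all steps are good with $Q$-probability tending to one.

On this event, $X^n$ follows $x^\varphi$. Indeed, deleting $M$ changes an observable by at most $k$, the tree $T$ contributes at most $k+1$, and $|F_l(G)|\le|G|$ on $\cG$. Hence, for large $n$,
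\[
|X^n_l((j_0+i)/n)-x^\varphi_l(i/n)|\le5\eps.
\]
Both paths are $1$-Lipschitz and $j_0\le7\eps n$. Therefore
\begin{equation}\label{follow}
Q(\|X^n-x^\varphi\|\le20\eps)\to1.
\end{equation}

\subsubsection{Step 3: The cost in the cut network}

Consider a step $i$ at which the control is active, and put $t=(j_0+i)/n$. Let $q_i$ be the controlled law of the next set $A$. Let $p_i$ be its law under the rule, and let
\[
p_i^0(A)=w_t(\Gamma_i-M,A)/S_t(\Gamma_i-M).
\]
Then
\[
\RE(q_i\Vert p^0_i)=\sum_H\bar a_i(H)\log\frac{\bar a_i(H)S_t(\Gamma_i-M)}{N_i(H^-)w_t[H]}.
\]
For $s\in[i/n,(i+1)/n]$ and large $n$, we have $|t-s|<8\eps$ and
\[
n\varphi_s(G)\le N_i(G)\le n(\varphi_s(G)+2\eta).
\]
Using Lemma \ref{bounded} for $T$, and the choice of $\eta$,
\[
S_t(\Gamma_i-M)\le ne^{\osc(s,8\eps)}(\sigma_s+C\eps).
\]
By convexity of $z\log z$, it follows that
\[
\RE(q_i\Vert p^0_i)\le n\int_{i/n}^{(i+1)/n}\Bigl[\sum_Ha_s(H)\log\frac{a_s(H)(\sigma_s+C\eps)}{\varphi_s(H^-)w_s[H]}+2\osc(s,8\eps)\Bigr]ds.
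\]
The integrand is nonnegative, and $\sigma_s\ge s/K$. Summing over the steps at which the control is active,
\begin{equation}\label{cutcost}
\frac1n\sum_i\RE(q_i\Vert p^0_i)\le J(\varphi)+\zeta(\eps),\qquad
\zeta(\eps):=\int_0^1\log\Bigl(1+\frac{C\eps}s\Bigr)ds+2\omega(8\eps).
\end{equation}
Here $\zeta(\eps)\to0$ as $\eps\downarrow0$, and $\zeta$ does not depend on the flow.

\subsubsection{Step 4: Restoring the bridges}

Abbreviate $w=w_t(\Gamma_i,\cdot)$ and $w^0=w_t(\Gamma_i-M,\cdot)$, with totals $S$ and $S^0$. Every component of $\Gamma_i-M$ has at least two vertices, so $S^0\ge(j_0+i+2)/K$. By \eqref{st1}, for any $\delta>0$,
\[
\Delta_i:=\frac1{S^0}\sum_A|w(A)-w^0(A)|\le\delta+\frac{KK_\delta k}{j_0+i+2}.
\]
Consequently,
\begin{equation}\label{Delta}
\frac1n\sum_i\Delta_i\le\delta+2KK_\delta\eps\log(1+1/\eps).
\end{equation}

On the support of $p_i^0$, put $z=\max\{1,w^0/w\}$. By \eqref{st2}, $z\le K$. Since $\log(S/S^0)\le\Delta_i$,
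\[
\RE(q_i\Vert p_i)\le\RE(q_i\Vert p^0_i)+\sum_Aq_i(A)\log z(A)+\Delta_i.
\]
For $\lambda\ge1$, we have $z^\lambda-1\le\lambda K^\lambda(1-1/z)$. Also $\sum_Ap_i^0(A)(1-1/z(A))\le\Delta_i$. Hence \eqref{DV}, with $g=\lambda\log z$, gives
\[
\sum_Aq_i(A)\log z(A)\le\lambda^{-1}\RE(q_i\Vert p^0_i)+K^\lambda\Delta_i.
\]
We conclude that
\begin{equation}\label{restore}
\RE(q_i\Vert p_i)\le(1+1/\lambda)\RE(q_i\Vert p^0_i)+2K^\lambda\Delta_i.
\end{equation}

\subsubsection{Step 5: Conclusion}

Steps at which the control is not active contribute no entropy. By the chain rule, \eqref{cutcost}, \eqref{Delta} and \eqref{restore} bound the relative entropy of $Q$ with respect to the conditional law of the process. Apply \eqref{entineq} and \eqref{follow}, include the probability from Step 1, and let $\eta\downarrow0$. This gives
\begin{align*}
\liminf_n\frac1n\log P(\|X^n-x^\varphi\|\le20\eps)\ge{}&-(1+1/\lambda)\bigl(J(\varphi)+\zeta(\eps)\bigr)-C\eps\\
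&-2K^\lambda\bigl(\delta+2KK_\delta\eps\log(1+1/\eps)\bigr).
\end{align*}

If $I(x)<\infty$, choose flows with $\eps\to0$, $x^\varphi\to x$ and $\limsup J(\varphi)\le I(x)$. The balls on the left eventually lie in $O$. Pass to the limit along these flows, then let $\delta\downarrow0$, and finally let $\lambda\uparrow\infty$. This proves Proposition \ref{lower}. \qed

\begin{proof}[Proof of Theorem \ref{main}]
If $\|x'-x\|\le\eps/2$, then $I_\eps(x)\le I_{\eps/2}(x')\le I(x')$. So $I$ is lower semicontinuous, and it is good because $\cK$ is compact. Proposition \ref{lower} is the lower bound for open sets. The upper bound for a closed set follows from Proposition \ref{upper}, by covering its intersection with $\cK$ by finitely many balls.
\end{proof}

\section{Proof of Theorem \ref{closed}}\label{secclosed}

If $x$ is not attainable, some neighborhood of $x$ has probability zero for all large $n$, and so $I(x)=\infty$.

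Now let $x$ be uncondensed, and let $T^n$ be any growing trees whose paths converge to $x$. Write $T^n_j$ for the tree at step $j$. As no degree is lost in the limit, the degrees in the final trees are uniformly integrable. By induction on $R$, the $R$-neighborhood $B_R(Z)$ of a small set $Z$ is small:
\begin{equation}\label{UI}
\lim_{\delta\downarrow0}\limsup_n\max_{|Z|\le\delta n}\frac{|B_R(Z)|}n=0.
\end{equation}

Take for $Z$ the vertices of degree greater than a large $D$. Then \eqref{UI} shows that the sizes of balls of any fixed radius are tight. Hence $\mu_t(R,\cdot)$ and $\Pi_t(R,\cdot)$ have total mass $t$, are consistent in $R$, and are limits in total variation of the corresponding counts. The coordinates of $\Pi$ are Lipschitz and nondecreasing. So their derivatives form a consistent family of probabilities for almost every $t$. This defines the measures $\mu_t$ and $\pi_t$.

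Since $w_t\le Kd_v$ and the degrees are uniformly integrable,
\begin{equation}\label{Slimit}
\frac1nS_t(T^n_{\lfloor nt\rfloor})\to\langle w_t,\mu_t\rangle\in[t/K,2Kt].
\end{equation}
Let $\hat I$ denote the right side of \eqref{formula}.

\begin{lemma}
For uncondensed $x$, we have $I(x)\ge\hat I$.
\end{lemma}

\begin{proof}
Let $g_t(G,o)$ be bounded, a step function in $t$, and determined by a ball of fixed radius about $o$. Let $v_j$ be the vertex selected at step $j$, and $p_j$ its conditional law. The variable
\[
Z_n=\prod_{j<n}\frac{\exp g_{j/n}(G^n_j,v_j)}{\sum_vp_j(v)\exp g_{j/n}(G^n_j,v)}
\]
has mean one. Along every sequence of trees whose paths converge to $x$, the preceding discussion and bounded convergence give
\[
\frac1n\log Z_n\to c(g):=\int_0^1\bigl(\langle g_t,\pi_t\rangle-\log\langle e^{g_t},\rho_t\rangle\bigr)dt.
\]
So for each $\eta>0$ there is a neighborhood of $x$ on which $Z_n\ge e^{n(c(g)-\eta)}$ for large $n$. Markov's inequality and Proposition \ref{lower} show that $I(x)\ge c(g)$.

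By Jensen's inequality,
\[
c(g)\ge\int_0^1\langle g_t,\pi_t\rangle\,dt-\log\int_0^1\langle e^{g_t},\rho_t\rangle\,dt.
\]
Every bounded measurable function can be approximated boundedly, and almost everywhere for $(\pi_t+\rho_t)\,dt$, by functions $g$ of this form. By \eqref{DV}, the supremum of the right side is $\RE(\pi_t\,dt\Vert\rho_t\,dt)=\hat I$.
\end{proof}

\begin{lemma}
For uncondensed $x$, we have $I(x)\le\hat I$.
\end{lemma}

\begin{proof}
Assume $\hat I<\infty$, and let $f_t=d\pi_t/d\mu_t$. By \eqref{Slimit}, $\log\langle w_t,\mu_t\rangle$ is integrable in $t$. Hence $\log(f_t/w_t)$ is integrable for $\pi_t\,dt$, and
\begin{equation}\label{Ihat}
\hat I=\int_0^1\bigl(\langle\log(f_t/w_t),\pi_t\rangle+\log\langle w_t,\mu_t\rangle\bigr)dt.
\end{equation}
Fix trees $T^n$ whose paths converge to $x$. We build flows by breaking them into finite pieces.

\emph{Step 1: Clusters.} Let $0<\eps<1/3$. Declare each edge \emph{split} independently with probability $\eps$, and denote this law by $P_\eps$. In $T^n$ the initial edge is left unsplit, which has no effect on the limits below.

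A \emph{core} is a component of the graph of unsplit edges. Its \emph{cluster} is the subtree formed by the core and all adjacent vertices. The latter are leaves of the cluster, and we call them \emph{ghosts}. Let $\mathcal C(o)$ be the cluster of the core containing $o$, rooted at $o$. When a new vertex links to $v$, the cluster $\mathcal C(v)$ gains a youngest leaf. If the new edge is split, a new cluster $\ed$ is also created. No other cluster changes.

We claim that there is $N\ge3$ such that, for large $n$, the clusters of the final tree with at least $N$ vertices have expected total size at most $\eps n$. Each edge lies in at most two clusters, so there are at most $4(n+1)/N$ such clusters. Let $Z$ be the set of their oldest vertices. Consider an edge in one of them. Either its younger end lies in $B_{R+1}(Z)$, or the next $R$ edges toward the oldest vertex of the tree are all unsplit. The expected total size is therefore at most
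\[
4E|B_{R+1}(Z)|+4(1-\eps)^R(n+1).
\]
The claim follows from \eqref{UI}, by choosing first $R$ and then $N$.

\emph{Step 2: The flow.} Freeze each cluster when it reaches $N$ vertices. All trees belong to $\cN$, by Lemma \ref{bounded}. For $H=H^-+\{v\}$ with $|H|\le N$, let
\[
E_H=\{\mathcal C(o)=(H^-,v)\},\qquad a'_t(H)=(\pi_t\otimes P_\eps)(E_H).
\]
The $P_\eps$-probability of $E_H$ is a function of a ball of bounded radius about $o$. So the expected number of transitions from $H^-$ to $H$ up to step $nt$, divided by $n$, converges to $\int_0^ta'_s(H)\,ds$.

It follows that the expected numbers of clusters in each state, divided by $n$, converge to masses $\varphi'_t$. These satisfy \eqref{balance} with flux $a'$, and with the source term $\eps1(G=\ed)$ replaced by $\eps t1(G=\ed)$. A cluster in state $H^-$ contains at most one vertex $o$ for which $E_H$ occurs. Hence
\begin{equation}\label{massbound}
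\varphi'_t(H^-)\ge(\mu_t\otimes P_\eps)(E_H).
\end{equation}

The missing flux is
\[
b_t=1-\sum_Ha'_t(H)=(\pi_t\otimes P_\eps)(|\mathcal C(o)|\ge N).
\]
By Step 1, $\int_0^1b_t\,dt\le\eps$. Fix a tree $H_*$ with three vertices, and put
\[
\varphi_t=\varphi'_t+\Bigl(\eps(1-t)+2\eps-\int_0^tb_s\,ds\Bigr)\delta_\ed+\Bigl(\int_0^tb_s\,ds\Bigr)\delta_{H_*},\qquad a_t=a'_t+b_t\delta_{H_*}.
\]
This is a flow with initial mass $3\eps$, and $\varphi_t(\ed)\ge\varphi'_t(\ed)+\eps$.

Cutting a split edge and attaching its two ghosts changes an observable by at most $5$. Freezing changes it by at most the total size of the large clusters. The added mass is at most $3\eps$. Therefore $\|x^\varphi-x\|\le C\eps$.

\emph{Step 3: The cost.} By the log-sum inequality,
\begin{equation}\label{three}
J(\varphi)\le\int_0^1\Bigl[\sum_Ha'_t(H)\log\frac{a'_t(H)}{\varphi'_t(H^-)w_t[H]}+b_t\log\frac{b_t}{\eps w_t[H_*]}+\log\sigma_t\Bigr]dt.
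\end{equation}
We let $\eps\downarrow0$, with $N=N(\eps)$. The second term contributes at most $\eps\log(K/\eps)$.

For the first term, use \eqref{massbound} and Jensen's inequality on each event $E_H$. The sum is at most
\[
E_{\pi_t\otimes P_\eps}\Bigl[\log\frac{f_t(G,o)}{w_t(G,o)}+\log\frac{w_t(G,o)}{w_t(\mathcal C(o))};\ |\mathcal C(o)|<N\Bigr].
\]
The excluded event has measure at most $\eps$ after integration in $t$. So the integral of the first logarithm converges to $\int_0^1\langle\log(f_t/w_t),\pi_t\rangle\,dt$.

The cluster $\mathcal C(o)$ contains all neighbors of $o$. By (LOC), the second logarithm is at most $\log K$, and it vanishes unless $B_r(G,o)$ contains a split edge. That ball is finite, so the upper limit of this contribution is at most zero.

Finally, consider $\sigma_t$. Each ghost has weight at most $K$, and a frozen cluster has weight at most $2K$ times its size. So the ghosts, the frozen clusters and the added mass contribute at most $C\eps$, and
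\[
\sigma_t\le E_{\mu_t\otimes P_\eps}\,w_t(\mathcal C(o))+C\eps.
\]
Since $w_t(\mathcal C(o))\le Kd_o$, the right side is bounded and converges to $\langle w_t,\mu_t\rangle$. Fatou's lemma gives
\[
\limsup_{\eps\downarrow0}\int_0^1\log\sigma_t\,dt\le\int_0^1\log\langle w_t,\mu_t\rangle\,dt.
\]

Comparing \eqref{three} with \eqref{Ihat}, we find $\limsup J(\varphi)\le\hat I$. The initial mass tends to zero and $x^\varphi\to x$, so $I(x)\le\hat I$.
\end{proof}

It remains to treat a sublinear rule and an attainable path whose final mean degree is $2-c$, with $c>0$. Fix a large $D$. If $X^n$ is close enough to $x$ and $n$ is large, the vertices of final degree greater than $D^2$ have total degree at least $cn/2$. There are at most $3n/D^2$ of them. Hence at least $cn/2-3(D+1)n/D^2\ge cn/4$ steps select a vertex whose present degree exceeds $D$.

By (ND), each step does so with conditional probability at most $2K\eta_D$, where $\eta_D$ is the supremum of $w_t(G,v)/d_v$ over $d_v>D$. The neighborhood therefore has probability at most $2^n(2K\eta_D)^{cn/4}$. As $\eta_D\to0$, Proposition \ref{lower} gives $I(x)=\infty$. This completes the proof of Theorem \ref{closed}. \qed

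\section{Proof of Theorem \ref{convex}}\label{secconvex}

The LDP with rate function $\bar I$ follows from the contraction principle \cite[Theorem 4.2.1]{DZ}. To prove convexity, let $x^1,x^2$ have finite rate and let $0<p<1$. For $i=1,2$ and small $\eps$, choose flows $\varphi^i$ with initial mass at most $\eps$, with $\|x^{\varphi^i}-x^i\|\le\eps$ and $J(\varphi^i)\le I(x^i)+\eps$.

By adding idle mass at $\ed$, we may make both initial masses equal to $\eps$. This changes the paths by at most $\eps$. It increases the costs by at most $\int_0^1\log(1+C\eps/t)\,dt$, which tends to zero.

The two flows cannot be averaged as they stand, because their total weights differ. We first run each on its own natural clock
\[
u^i(t)=\int_0^t\frac{ds}{\sigma^i_s}\le K\log(1+1/\eps).
\]
On this clock the masses are $\psi^i$, the flux is $b^i=\sigma^ia^i$, and the total flux equals the total weight. By \eqref{clock},
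\[
J(\varphi^i)=\int\sum_H\Phi\bigl(b^i_u(H),\psi^i_u(H^-)w[H]\bigr)\,du.
\]

Delay the flow of shorter duration, keeping it at $\eps\delta_\ed$ with zero flux, so that both end at the same time. This adds at most $\eps S(\ed)K\log(1+1/\eps)$ to its integral. Now let
\[
\psi=p\psi^1+(1-p)\psi^2,\qquad b=pb^1+(1-p)b^2.
\]
These satisfy the balance equation. Their total flux is positive almost everywhere and has integral one. The function $\Phi$ is jointly convex, and the weights do not depend on time. So \eqref{clock} gives a flow $\varphi$ with initial mass $\eps$ such that, as $\eps\downarrow0$,
\[
J(\varphi)\le pI(x^1)+(1-p)I(x^2)+o(1),\qquad x^\varphi(1)\to px^1(1)+(1-p)x^2(1).
\]
By compactness, the paths $x^\varphi$ have a limit point $x$. It satisfies $x(1)=px^1(1)+(1-p)x^2(1)$ and $I(x)\le pI(x^1)+(1-p)I(x^2)$. Hence $\bar I$ is convex.

For a finite vector $\mathbf F$, the variables $\mathbf F(G_n)/n$ are bounded and satisfy an LDP with a convex good rate function. By Varadhan's lemma \cite[Theorem 4.3.1]{DZ}, the limit $\Lambda$ exists and is the Legendre transform of this rate function. A lower semicontinuous convex function equals its double Legendre transform, which proves the last assertion. \qed

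\section{Proofs of Proposition \ref{check} and Corollary \ref{friend}}\label{secex}

\begin{proof}[Proof of Proposition \ref{check}]
In scheme (2), we use the weights obtained by starting one walker from each vertex, so that $S(G)=|G|$. Condition (ND) is clear for (2) and (3). For (1) and (4), it holds because at least half the vertices have degree at most $4m$. Condition (TI) is trivial for homogeneous rules, and holds with $\theta=\log\beta$ for $f(k)=k-1+\beta(t)$.

We turn to (ST). Deleting $M$ lowers $2|M|$ degrees by one each. A vertex which becomes isolated has weight zero in $G-M$, so \eqref{st2} is trivial there.

\emph{Scheme (1).} For $d\ge2$, the assumptions on $f$ give
\[
|f(d)-f(d-1)|\le\delta f(d-1)+K_\delta,\qquad f(d)\ge f(d-1)/K.
\]
Each vertex which becomes isolated adds $f(1)$ to the left side of \eqref{st1}. Summing over the ends of $M$ proves (ST). For $f(k)=k-1+\beta(t)$, these bounds are uniform in $t$.

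\emph{Scheme (4).} A vertex $v$ of degree $d$ gives weight $(1-p)f(d)$ to $\{v\}$, and weight $pf(d)/d$ to each edge at $v$. Only the ends of $M$ change their contributions. For $d\ge2$, the total change is at most $|f(d)-f(d-1)|+2f(d)/d$. The contribution to each surviving set changes by a bounded factor. So (ST) follows as for (1).

\emph{Scheme (3).} Deleting edges does not increase any weight. This gives \eqref{st2}, and shows that the left side of \eqref{st1} is $S(G)-S(G-M)$. Since $S(G)=\sum_ud_u^{1+\gamma}$, the bound for (1) applies.

\emph{Scheme (2).} Let $\mathsf P$ be the transition matrix of the walk on $G$. By reversibility,
\[
\sum_u\mathsf P^i(u,y)/d_y=\sum_u\mathsf P^i(y,u)/d_u\le1.
\]
So at each step, the expected number of walkers crossing a given directed edge is at most one. The expected number that ever use $M$ is thus at most $2|M|EL$. Until it uses $M$, a walk on $G$ can be coupled to agree with the walk on $G-M$. At most $2|M|$ walkers start at vertices isolated in $G-M$. Hence the left side of \eqref{st1} is at most $(4EL+2)|M|$.

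Each step along an edge of $G-M$ is at least half as likely in $G$ as in $G-M$. This proves \eqref{st2} for bounded $L$.

Now let $P(L=\ell)=p_\ell=(1-\alpha)\alpha^\ell$, and write $d'$ for degrees in $G-M$. Let $W$ be the walk on $G-M$ started at a nonisolated vertex $v$, and put $z_\ell=1/d'_{W_\ell}$. Reversing paths, and using $d\le d'+1$,
\[
w(G-M,v)=d'_vE\sum_{\ell\ge0}p_\ell z_\ell,\qquad
w(G,v)\ge d'_vE\sum_{\ell\ge0}p_\ell z_\ell\prod_{i=1}^\ell(1+z_i)^{-1}.
\]
Let $\tau$ be the first $\ell$ with $z_1+\dots+z_\ell\ge1$. For $\ell\le\tau$, the product is at least $e^{-2}$. Moreover,
\[
\sum_{\ell\le\tau}p_\ell z_\ell\ge p_\tau,\qquad\sum_{\ell>\tau}p_\ell z_\ell\le\frac{\alpha p_\tau}{1-\alpha}.
\]
Hence $w(G,v)\ge e^{-2}(1-\alpha)w(G-M,v)$.

Condition (LOC) is immediate for degree selection. For $L\le1$, the weight is $P(L=0)+P(L=1)\sum_{u\sim v}1/d_u$. This is at most $d_v$, and it does not decrease on passing to a subtree that contains all neighbors of $v$.
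\end{proof}

\begin{proof}[Proof of Corollary \ref{friend}]
By Theorem \ref{convex}, $Y_n/n$ satisfies an LDP on $[0,1]$ with a convex good rate function $\bar I$.

We first show that $\bar I$ vanishes only at zero. Consider a tree with $\nu\ge3$ vertices, of which $Y$ are nonleaves. The count $Y$ increases exactly when the walk ends at a leaf. If the tree is not a star, every nonleaf has a nonleaf neighbor. By the Cauchy--Schwarz inequality, the probability of an increase is then at most
\[
\frac1\nu\sum_{v:\,d_v\ge2}\Bigl(1-\frac1{d_v}\Bigr)\le\frac Y\nu-\frac{Y^2}{2\nu^2}.
\]
For a star, the probability is $1/\nu$, which exceeds this bound by at most $\nu^{-2}$.

Let $x$ be a path of the scaled nonleaf count with $I(x)=0$, and put $z(t)=x(t)/t\in[0,1]$. For $0<s<t\le1$,
\[
x(t)-x(s)\le\int_s^t\bigl(z(u)-z(u)^2/2\bigr)\,du.
\]
Otherwise, the Azuma--Hoeffding inequality would give a neighborhood of $x$ exponentially small probability, contrary to Proposition \ref{lower}. Thus $tz'(t)\le-z(t)^2/2$ almost everywhere. In particular $z$ is nonincreasing, and
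\[
z(t)\ge z(1)+\tfrac12z(1)^2\log(1/t).
\]
Since $z\le1$, we must have $x(1)=0$. The infimum defining $\bar I(y)$ is attained, so $\bar I(y)>0$ for $y>0$. A good rate function has a zero, and hence $\bar I(0)=0$.

Next we show finiteness. Let $k=\lceil\gamma n\rceil$ for a small $\gamma>0$. Carry out stages (i) and (ii) of the scaffold construction, and then repeat stage (iii) on the $k$ newest leaves until step $n$. The degrees stay at most four, and there are at most $2k+2$ leaves. By Lemma \ref{bounded}, each round has probability at least $k!/(Cn)^k$. So the whole event has probability at least $e^{-C_\gamma n}$, and $\bar I$ is finite at some point of $[1-3\gamma,1]$.

By convexity, $\bar I$ is finite and nondecreasing on $[0,1)$, and continuous on $(0,1)$. The two bounds of the LDP therefore agree on $[y,1]$ for every $0<y<1$.
\end{proof}

\end{document}
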